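# Lightface wellorders by ccc forcing

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coding with localization forcings on separated scales, we show that every model of $ZFC$ has a ccc extension in which $H(\omega_2)$ has a wellorder that is $\Delta_2$-definable over $(H(\omega_2),\in)$ without parameters. This complexity is optimal in the presence of large cardinals. The continuum can be any $\kappa=\kappa^{\aleph_1}$. After a $\sigma$-closed preparation, we also obtain a parameter-free definable wellorder of $H(\omega_2)$ with any possible values $\aleph_1<2^{\aleph_0}\leq 2^{\aleph_1}$. The earlier constructions of such wellorders that are compatible with all large cardinals have $2^{\aleph_0}\leq\aleph_2$.

## 1. Introduction

**Some history**

Over a canonical inner model one can force a projective wellorder of the reals together with a large continuum. This goes back to Harrington [Ha]; see [Ho] for recent work. Large cardinals rule out such wellorders [SW], and they impose two further restrictions:

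**Theorem (Woodin, see [AS3]):** If $CH$ holds and there is a measurable Woodin cardinal, then there is no $\Sigma^2_1$ wellorder of the reals.

**Theorem ([LSS]):** If there is a Woodin cardinal with a measurable cardinal above it, then no wellorder of the reals is $\Sigma_1$-definable from the parameter $\omega_1$.

Abraham and Shelah [AS1] showed that under $CH$ a $\Delta^2_2$ wellorder of the reals can still be added by small forcing. The question of what happens without $CH$ is discussed in [AS2] and [AS3], where the following two results are reported:

**Theorem (Woodin):** If $\kappa$ is inaccessible, then a ccc forcing gives $2^{\aleph_0}=\kappa$, $MA(\sigma\text{-centered})$ and a $\Delta^2_1$ wellorder of the reals.

**Theorem (Solovay):** A forcing of size $2^{2^{\aleph_0}}$ gives $2^{\aleph_0}=\aleph_2$, $MA(\sigma\text{-centered})$ and a $\Delta^2_1$ wellorder of the reals.

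Full $MA$ was obtained in [AS2] and [AS3], for the same two values of the continuum. The wellorder of [AS3] is definable over $H(\omega_2)$, while the definition in [AS2] refers to cofinally many cardinals below the continuum.

**Wellordering $H(\omega_2)$**

Call a relation *lightface* if it is definable over $(H(\omega_2),\in)$ without parameters. Starting from an inaccessible, Asperó [As] forced a wellorder of $H(\omega_2)$ with a parameter-free $\Sigma_3$ definition over $(H(\omega_2),\in,NS_{\omega_1})$. Lightface wellorders of $H(\omega_2)$ were then obtained together with $MM$ [La] and with $GCH$ [AF]. Asperó, Holy and Lücke [AHL] removed the restriction on $2^{\aleph_1}$:

**Theorem ([AHL]):** If $\nu=\nu^{<\nu}$ is uncountable, then a $<\nu$-closed $\nu^+$-cc forcing adds a wellorder of $H(\nu^+)$ definable over $H(\nu^+)$ without parameters.

For $\nu=\omega_1$ the hypothesis is $CH$. All these constructions use forcings that are not ccc, and they all end with $2^{\aleph_0}\leq\aleph_2$. This leaves the following:

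**Problem:** For which values of $2^{\aleph_0}$ and $2^{\aleph_1}$ is a lightface wellorder of $H(\omega_2)$ compatible with all large cardinals? How simple can its definition be?

**The results**

We answer both questions.

1. Over any ground model, a ccc forcing adds a lightface $\Delta_2$ wellorder of $H(\omega_2)$, and the continuum can be any $\kappa=\kappa^{\aleph_1}$ (Main conclusion 12). By [LSS], no lower complexity is possible. For a wellorder of the reals, which is also $\Delta^2_1$, any $\kappa=\kappa^{\aleph_0}>\aleph_1$ will do.

2. Every pair of values $\aleph_1<2^{\aleph_0}\leq2^{\aleph_1}$ allowed by König's theorem can be forced over a model of $GCH$ together with a lightface wellorder of $H(\omega_2)$ (Corollary 18). Here we do not get the bound $\Delta_2$. The remaining case $2^{\aleph_0}=\aleph_1$ is covered by [AHL].

**The method**

To each real $x$ we attach a localization cardinal, and we code one bit by whether this cardinal is $\aleph_1$. No parameter is needed to read that bit. The bits attached to different reals can be set independently, including those of the reals added during the iteration.

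Separating cardinal invariants by interleaved scales is due to Goldstern and Shelah [GS]. Horowitz and Shelah [HS] give each node of a tree its own scale, so that the Suslin ccc forcings living on different parts of the tree cannot replace one another, and we use this device. Our preservation arguments are versions of those in [JuS], [OK] and [BM]. The forcing in Section 6 is a form of almost disjoint coding [JeS] at $\omega_1$, and coding the ground model names in order to wellorder the extension is as in [Ha] and [Lü].

A remark on notation: 1. In a forcing notion, $p\leq q$ means that $q$ is stronger. FS means finite support.

2. Reals are elements of $2^\omega$, identified with subsets of $\omega$, and $y\oplus z$ is the interleaving of $y$ and $z$.

3. $\Sigma_2$ and $\Delta_2$ refer to parameter-free definitions over $(H(\omega_2),\in)$. A $\Sigma^2_1$ formula is a parameter-free existential second-order formula over $(H(\omega_1),\in)$.

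## 2. Scales and the forcings $\mathbb Q_a$

In this section we define the statement $\Phi(x)$ that will carry the bit attached to $x$, and the forcing used to make it false.

**Definition 1:** a. By recursion on $i<\omega$, let
$$r_i=2^{b_0+\dots+b_{i-1}},\qquad h_i=(i+2)r_i,\qquad b_i=h_i^{\,i+1},$$
where $r_0=1$. Let $X=\prod_{i<\omega}b_i$.

b. Fix a recursive enumeration $(s_i:i<\omega)$ of $2^{<\omega}$ without repetitions. For $x\in2^\omega$ let $a_x=\{i:s_i\subseteq x\}$. Thus $a_x$ is infinite, and $a_x\cap a_{x'}$ is finite when $x\neq x'$.

**Definition 2:** Let $a\subseteq\omega$ be infinite.

a. A *$k$-slalom* is a sequence $\varphi$ such that $\varphi(i)\subseteq b_i$ and $|\varphi(i)|\leq h_i^k$ for all $i<\omega$. A *slalom* is a $k$-slalom for some $k<\omega$.

b. $\varphi$ *captures* $f\in X$ *on* $a$ if $f(i)\in\varphi(i)$ for all but finitely many $i\in a$.

c. $F\subseteq X$ is *$a$-Luzin* if it is uncountable and every slalom captures only countably many of its members on $a$.

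d. $\Phi(x)$ is the statement: there is $F\subseteq X$ with $|F|\leq\aleph_1$ such that no slalom captures all members of $F$ on $a_x$.

**Observation 3:** $\Phi$ is $\Sigma_2$ and $\Sigma^2_1$.

**Proof:** Being a slalom, belonging to $X$ and capturing are arithmetical notions. Over $H(\omega_2)$, $\Phi(x)$ says that there is $F\subseteq X$ such that for every slalom some $f\in F$ is not captured. The last quantifier is bounded, so this is $\Sigma_2$.

Over $H(\omega_1)$, we express $|F|\leq\aleph_1$ by the existence of a linear order of $F$ in which each element has countably many predecessors. The rest is first order. $\square$

**Definition 4:** For infinite $a\subseteq\omega$, the forcing $\mathbb Q_a$ consists of the sequences $p=(p(i):i\in a)$ such that:

a. $p(i)\subseteq b_i$ and $|p(i)|\leq h_i$ for all $i\in a$.

b. The *width* $\sup_{i\in a}|p(i)|$ is finite.

We let $p\leq q$ iff $p(i)\subseteq q(i)$ for all $i\in a$.

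Note that finitely many conditions have a common upper bound iff their pointwise union satisfies clause (a).

**Claim 5:** $\mathbb Q_a$ is $\sigma$-linked. It adds a $1$-slalom that captures on $a$ every member of $X$ from the ground model.

**Proof:** Two conditions of width $\leq m$ that agree on $a\cap 2m$ are compatible, since $h_i>2m$ for $i\geq2m$. This gives $\sigma$-linkedness.

For a generic $G$, let $\varphi(i)=\bigcup_{p\in G}p(i)$ for $i\in a$, and $\varphi(i)=\emptyset$ otherwise. As $G$ is directed, $\varphi$ is a $1$-slalom. If $p$ has width $m$ and $f\in X$, then adding $f(i)$ to $p(i)$ for every $i\in a\setminus m$ gives a stronger condition. That condition forces that $\varphi$ captures $f$ on $a$. $\square$

## 3. The iteration

We now describe an iteration that codes a set of reals $B$. The set may be chosen piece by piece as the iteration proceeds, which will allow it to describe the final model.

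**Definition 6:** Suppose that $\aleph_2\leq\mu\leq\kappa$, $\mu$ is regular and $\kappa^{\aleph_0}=\kappa$. A *$(\kappa,\mu)$-coding iteration* is an FS iteration $(\mathbb P_\zeta,\dot{\mathbb S}_\zeta:\zeta<\mu)$ with limit $\mathbb P=\mathbb P_\mu$, together with names $\dot B_\zeta$, of the following form.

Write $M_\zeta$ for the extension by $\mathbb P_\zeta$. In $M_\zeta$, $B_\zeta$ is a set of reals, and $\mathbb S_\zeta$ is an FS iteration with three consecutive parts:

a. Add a Cohen real $z_\zeta$. Let $O_\zeta=\{y\oplus z_\zeta:y\in B_\zeta\}$.

b. Add a set $F_\zeta$ of $\aleph_1$ Cohen elements of $X$.

c. Force with $\kappa$ further iterands, which are of the following kinds:

1. For every real $x\in M_\zeta$ outside $\bigcup_{\epsilon<\zeta}O_\epsilon$, the forcing $\mathbb Q_{a_x}$, computed in the model reached at that point.
2. Cohen forcing, $\kappa$ times.
3. If $\kappa^{<\mu}=\kappa$, every $\sigma$-centered poset in $M_\zeta$ whose underlying set is an ordinal $<\mu$.

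We let $B=\bigcup_{\zeta<\mu}B_\zeta$ and $O=\bigcup_{\zeta<\mu}O_\zeta$.

**Observation 7:** The construction can be carried out with $\dot B_\zeta$ chosen arbitrarily once $\mathbb P_\zeta$ is defined. Moreover:

a. $\mathbb P$ is Knaster, it may be taken to have size $\kappa$, and $M_\mu\models2^{\aleph_0}=\kappa$.

b. Every sequence of fewer than $\mu$ reals in $M_\mu$ belongs to some $M_\zeta$ with $\zeta<\mu$.

c. If $\kappa^{<\mu}=\kappa$, then $M_\mu\models\mathfrak p\geq\mu$.

d. If $\kappa^{<\mu}=\kappa$, the following holds in $M_\mu$. Whenever $\nu<\mu$, $(d_\xi:\xi<\nu)$ is an almost disjoint sequence of infinite subsets of $\omega$ and $Z\subseteq\nu$, there is a real $y$ with $Z=\{\xi:y\cap d_\xi\text{ is finite}\}$.

**Proof:** All iterands are Knaster, and this property is preserved by FS iterations. Using only nice names, we see by induction that $|\mathbb P_\zeta|\leq\kappa$. Hence $2^{\aleph_0}\leq\kappa$ throughout, and if $\kappa^{<\mu}=\kappa$ then this remains true. So each list in 6(c) has size at most $\kappa$. The Cohen reals give $2^{\aleph_0}\geq\kappa$.

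Clause (b) follows from the ccc and the regularity of $\mu$.

For (c), a filter base of size $<\mu$ lies in some $M_\zeta$. Its Mathias forcing is $\sigma$-centered and of size $<\mu$, so it is used at stage $\zeta$. Clause (d) follows in the same way from the almost disjoint coding forcing of [JeS]. $\square$

## 4. Not capturing the wrong sets

The main point is that the sets $F_\zeta$ continue to witness $\Phi(x)$ for $x\in O_\zeta$, although we force with $\mathbb Q_{a_{x'}}$ for all the reals $x'\notin O$. Throughout this section $a$ is an infinite subset of $\omega$ in the ground model.

**Claim 8:** After adding $\aleph_1$ Cohen elements of $X$, the set of these elements is $a$-Luzin.

**Proof:** If $\varphi$ is a $k$-slalom, then $|\varphi(i)|<b_i$ for all $i\geq k$. So the set of elements that it captures on $a$ is meager. Every slalom belongs to the extension by countably many of the Cohen elements, and the other elements are Cohen over that extension. $\square$

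We shall use the following reformulation. Suppose that $F$ is $a$-Luzin, and that some condition in a ccc forcing forces that it is no longer $a$-Luzin. Then:

$(*)$ There are $k,l<\omega$, a name $\dot\varphi$, an uncountable $F'\subseteq F$ and conditions $(p_f:f\in F')$ such that $p_f$ forces "$\dot\varphi$ is a $k$-slalom and $f(i)\in\dot\varphi(i)$ for all $i\in a\setminus l$".

Indeed, $F$ stays uncountable, so some condition forces that a slalom $\dot\varphi$ captures uncountably many members of $F$. Hence uncountably many $f\in F$ have a condition $p_f$ as above for some pair $(k,l)$, and there are only countably many pairs.

**Claim 9:** The following forcings preserve $a$-Luzin sets:

a. Every $\sigma$-centered forcing.

b. $\mathbb Q_{a'}$, whenever $a\cap a'$ is finite.

**Proof:** Suppose that $F$ is a counterexample, and fix objects as in $(*)$. We are free to shrink $F'$ to an uncountable subset. It suffices to show that
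$$|\{f(i):f\in F'\}|\leq h_i^{k+1}\quad\text{for all but finitely many }i\in a,$$
since then a ground model $(k+1)$-slalom captures all of $F'$ on $a$.

a) We may assume that $\{p_f:f\in F'\}$ is centered. For $i\in a\setminus l$, any finitely many of the values $f(i)$ can then be forced into $\dot\varphi(i)$ simultaneously. So there are at most $h_i^k$ of them.

b) We may assume that all the $p_f$ have width at most $m$. Fix $i\in a\setminus a'$ with $i\geq l,m$. Partition $F'$ according to the value of $p_f\restriction(a'\cap i)$. There are at most $r_i$ classes.

Suppose that $f_0,\dots,f_{n-1}$ lie in one class and have distinct values at $i$, so $n\leq b_i$. Let $q$ be the pointwise union of $p_{f_0},\dots,p_{f_{n-1}}$. We check that $|q(j)|\leq h_j$ for $j\in a'$:

- If $j<i$, the conditions agree at $j$.
- The case $j=i$ does not occur.
- If $j>i$, then $|q(j)|\leq mb_i\leq jr_j\leq h_j$.

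So $q$ is a condition. It forces $f_0(i),\dots,f_{n-1}(i)\in\dot\varphi(i)$, hence $n\leq h_i^k$.

Summing over the classes, $|\{f(i):f\in F'\}|\leq r_ih_i^k\leq h_i^{k+1}$. $\square$

**Claim 10:** An FS iteration of ccc forcings, each of which is forced to preserve $a$-Luzin sets, preserves $a$-Luzin sets.

**Proof:** We argue by induction on the length $\delta$. Successor steps are clear. If $cf(\delta)>\omega$, every slalom appears at an earlier stage, and we apply the induction hypothesis.

Let $cf(\delta)=\omega$, suppose that $F$ is a counterexample, and fix objects as in $(*)$. We may assume that all the $p_f$ belong to one initial segment $\mathbb P_\alpha$ of the iteration, where $\alpha<\delta$.

There is a generic $G_\alpha$ for which $F''=\{f\in F':p_f\in G_\alpha\}$ is uncountable. Otherwise, by the ccc, this set would be forced into a fixed countable subset of $F'$, and $p_f$ refutes this for any $f$ outside that subset.

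In $V[G_\alpha]$, let $\psi(i)=\{f(i):f\in F''\}$ for $i\in a\setminus l$, and $\psi(i)=\emptyset$ otherwise. When $G_\alpha$ is extended to a generic for the whole iteration, $\dot\varphi$ is evaluated as a $k$-slalom that contains $\psi$ pointwise. So $\psi\in V[G_\alpha]$ is a $k$-slalom capturing all of $F''$ on $a$. This contradicts the induction hypothesis. $\square$

**Claim 11:** For a $(\kappa,\mu)$-coding iteration, $M_\mu$ satisfies $\Phi(x)\iff x\in O$. Consequently, in $M_\mu$,
$$B=\{y:\exists z\ \Phi(y\oplus z)\},$$
and so $B$ is $\Sigma_2$ and $\Sigma^2_1$.

**Proof:** Let $x\in O_\zeta$. By Claim 8, $F_\zeta$ is $a_x$-Luzin when it is added. Each later iterand is either $\sigma$-centered or of the form $\mathbb Q_{a_{x'}}$, and in the latter case $x'\neq x$:

- Inside $\mathbb S_\zeta$, we have $x'\in M_\zeta$, while $x\notin M_\zeta$ because $x$ computes $z_\zeta$.
- Inside a later $\mathbb S_\epsilon$, the members of $O_\zeta$ are excluded by 6(c)(1).

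By Claims 9 and 10, the rest of $\mathbb S_\zeta$ and each later $\mathbb S_\epsilon$ preserve $a_x$-Luzin sets. By Claim 10 again, $F_\zeta$ is $a_x$-Luzin in $M_\mu$. Thus $\Phi(x)$ holds.

Now let $x\notin O$, and let $F\subseteq X$ have size at most $\aleph_1$. By 7(b), $x,F\in M_\zeta$ for some $\zeta<\mu$. Then $\mathbb Q_{a_x}$ is used in $\mathbb S_\zeta$, and by Claim 5 it adds a slalom capturing all of $F$ on $a_x$. Thus $\Phi(x)$ fails.

The formula for $B$ follows from the definition of $O$, and its complexity from Observation 3. $\square$

Using a recursive coding of tagged tuples, $B$ can carry finitely many relations on the reals at once. We shall simply say that we *put* a relation into $B_\zeta$. By Claim 11, the union over $\zeta$ of the relations with a given tag is $\Sigma_2$ and $\Sigma^2_1$ in $M_\mu$.

## 5. Main definability claim

It remains to choose the sets $B_\zeta$. To keep the complexity at $\Sigma_2$, we code the set of least codes directly, instead of defining it from the wellorder of the reals.

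**Main conclusion 12:** Suppose that $\aleph_1<\kappa=\kappa^{\aleph_0}$. There is a Knaster forcing of size $\kappa$ that forces the following:

a) $2^{\aleph_0}=\kappa$.

b) There is a wellorder of the reals that is $\Delta_2$ and $\Delta^2_1$.

c) If $\kappa^{\aleph_1}=\kappa$ in the ground model, then $2^{\aleph_1}=\kappa$ and there is a $\Delta_2$ wellorder of $H(\omega_2)$.

d) If $\kappa^{<\kappa}=\kappa$ in the ground model, then $MA(\sigma\text{-centered})$ holds.

In particular, taking $\kappa=2^{\aleph_1}$, every model of $ZFC$ has a ccc extension with a $\Delta_2$ wellorder of $H(\omega_2)$.

**Proof:** Let $\mu=\kappa$ if $\kappa^{<\kappa}=\kappa$, and $\mu=\aleph_2$ otherwise. We use a $(\kappa,\mu)$-coding iteration.

Clauses a) and d) These follow from 7(a), 7(c) and Bell's theorem [Be] that $\mathfrak p=2^{\aleph_0}$ implies $MA(\sigma\text{-centered})$.

Clause b) In $M_\zeta$, choose a wellorder $<_\zeta$ of its reals that end-extends $\bigcup_{\epsilon<\zeta}<_\epsilon$, and put it into $B_\zeta$. The union $<_*$ of these orders is a wellorder of the reals of $M_\mu$. By Claim 11 it is $\Sigma_2$ and $\Sigma^2_1$. Since $u<_*v$ iff $u\neq v$ and not $v<_*u$, it is also $\Pi_2$ and $\Pi^2_1$.

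Clause c) Here $\kappa^{<\mu}=\kappa$, and counting nice names gives $2^{\aleph_1}=\kappa$. In the ground model, fix an almost disjoint sequence $\bar d=(d_\xi:\xi<\omega_1)$ of infinite subsets of $\omega$. For each $\xi<\omega_1$, fix also a real $e_\xi$ coding a wellorder of type $\xi$.

For a real $y$, define a relation $R_y$ on $\omega_1$ by
$$\xi\mathrel{R_y}\eta\iff y\cap d_{\langle\xi,\eta\rangle}\text{ is finite},$$
where $\langle\cdot,\cdot\rangle$ is Gödel pairing. Say that $y$ *codes* $w$ if there is a function $t$ on $\omega_1$ such that $t(0)=w$ and $t(\eta)=\{t(\xi):\xi\mathrel{R_y}\eta\}$ for all $\eta$.

Such a $t$ exists iff $R_y$ is wellfounded, and then it is unique. So a real codes at most one set, and coding is absolute between the models $M_\zeta$, $\zeta\leq\mu$. The statement "$y$ codes $w$" is $\Sigma_1$ in $\bar d$.

Every $w\in H(\omega_2)^{M_\mu}$ has a code. To see this, take a surjection $t$ from $\omega_1$ onto the transitive closure of $\{w\}$ with $t(0)=w$, and apply 7(d) to $\{\langle\xi,\eta\rangle:t(\xi)\in t(\eta)\}$.

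Besides $<_\zeta$, we put two more relations into $B_\zeta$:

- The set $D=\{(e_\xi,d_\xi):\xi<\omega_1\}$.
- The set $C_\zeta$ of reals of $M_\zeta$ that are the $<_\zeta$-least code of some set.

The reals of $M_\zeta$ form an initial segment of $<_*$, and coding is absolute. Therefore $C=\bigcup_\zeta C_\zeta$ is exactly the set of $<_*$-least codes in $M_\mu$. By Claim 11, $C$ and $D$ are $\Sigma_2$.

Now $\bar d$ is the unique function $u$ such that:

1. $\mathrm{dom}(u)$ is an uncountable ordinal.
2. For every $\xi\in\mathrm{dom}(u)$ there is a real $e$ coding a wellorder of type $\xi$ with $(e,u(\xi))\in D$.

The first condition is $\Pi_1$. The second is $\Sigma_2$, because $H(\omega_2)$ is closed under $\omega_1$-sequences, so the witnesses for all $\xi$ can be collected into one function. Thus $\{\bar d\}$ is $\Sigma_2$.

Finally, let $w\prec w'$ iff there are $y,y'\in C$ such that $y$ codes $w$, $y'$ codes $w'$ and $y<_*y'$. This is a wellorder of $H(\omega_2)$. Quantifying existentially over $\bar d$, we see that it is $\Sigma_2$. Being a linear order, it is $\Delta_2$. $\square$

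**Remark 13:** The forcing has size $\kappa$, so measurable, Woodin and supercompact cardinals above $\kappa$ are preserved. In their presence the result is optimal in two respects.

a. A $\Sigma_1$ or $\Pi_1$ wellorder of $H(\omega_2)$ restricts to a $\Sigma_1$ wellorder of the reals, which is excluded by [LSS]. So $\Delta_2$ cannot be lowered.

b. By Woodin's theorem, the $\Delta^2_1$ wellorder in clause (b) cannot be obtained for $\kappa=\aleph_1$. So $\aleph_1$ is the only value of the continuum that has to be omitted.

## 6. Making $2^{\aleph_1}$ larger than the continuum

When $2^{\aleph_0}<2^{\aleph_1}$, subsets of $\omega_1$ cannot all be coded by reals. We shall instead wellorder their names, after coding the ground model functions from $\omega_1$ to $\kappa$ by a predicate of size $\kappa$.

Up to Corollary 18, assume that $V\models CH$ and $\aleph_1<\kappa=\kappa^{\aleph_0}$, and let $\lambda=\kappa^{\aleph_1}$.

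**Definition 14:** Work in $V$. Let $S={}^{\omega_1}\kappa$ and $N={}^{<\omega_1}\kappa$, so $|N|=\kappa$. Fix a wellorder $\trianglelefteq$ of $S$, and let
$$Y=\{\sigma\oplus\sigma':\sigma\trianglelefteq\sigma'\}\subseteq S,$$
where $\sigma\oplus\sigma'$ has value $\sigma(\xi)$ at $2\xi$ and $\sigma'(\xi)$ at $2\xi+1$.

a. A *tail* is a set of the form $\{(y\restriction\eta,1):\xi\leq\eta<\omega_1\}$, where $y\in Y$ and $\xi<\omega_1$.

b. $\mathbb K$ is the set of partial functions from $N$ to $2$ that are the union of a countable set and countably many tails. It is ordered by inclusion.

**Claim 15:** $\mathbb K$ is $\sigma$-closed and $\aleph_2$-cc. Let $K\subseteq\mathbb K$ be generic and $g=\bigcup K$. Then $g:N\to2$, and:

a. $K=\{q\in\mathbb K:q\subseteq g\}$.

b. In $V[K]$, a function $z:\omega_1\to\kappa$ belongs to $Y$ iff $g(z\restriction\eta)=1$ for all sufficiently large $\eta<\omega_1$.

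**Proof:** The union of an increasing $\omega$-sequence of conditions is a condition. By density, $g$ is total.

A condition $q$ takes the value $0$ only countably often. Let $\delta(q)<\omega_1$ be larger than the length of every $s$ with $q(s)=0$. Given $\aleph_2$ conditions, we may assume that $\delta(q)=\delta$ for all of them. Their restrictions to ${}^{<\delta}\kappa$ are countable. By $CH$ and the $\Delta$-system lemma, two of these restrictions agree on their common domain. On longer sequences both conditions take only the value $1$, so their union is a condition. This proves the $\aleph_2$-cc.

a) If $q\subseteq g$, then $q\cup q'$ is a condition for every $q'\in K$. By genericity, $q\in K$.

b) If $y\in Y$, then any $q$ can be extended by the tail of $y$ starting at $\delta(q)$. This gives one direction.

For the other, suppose that $q_0$ forces "$\dot z\notin Y$ and $g(\dot z\restriction\eta)=1$ for all $\eta\geq\delta_0$". We choose increasing conditions $q_n$ and strictly increasing countable ordinals $\delta_n$. Given $q_n$, write it as the union of a countable set $u_n$ and tails of the members of a countable set $Y_n\subseteq Y$. By $\sigma$-closure, we can choose $q_{n+1}$ and $\delta_{n+1}$ such that:

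1. All sequences in $\mathrm{dom}(u_n)$ have length less than $\delta_{n+1}$.
2. $q_{n+1}$ decides $\dot z\restriction\delta_{n+1}$, and the value differs from $y\restriction\delta_{n+1}$ for every $y\in Y_n$.

Let $q=\bigcup_nq_n$ and $\delta=\sup_n\delta_n$. Then $q$ decides $\dot z\restriction\delta$ to be some $s$. By (1) and (2), $s\notin\mathrm{dom}(q)$. So $q\cup\{(s,0)\}$ is a condition, a contradiction. $\square$

**Claim 16:** The equivalence in 15(b) remains true in every Knaster extension of $V[K]$.

**Proof:** If $g(z\restriction\eta)=1$ for all large $\eta$, then every proper initial segment of $z$ is in $V$. It suffices to show that such a $z$ belongs to $V[K]$.

Let $\mathbb P\in V[K]$ be Knaster. Suppose that $p$ forces that $\dot z$ is a new function on $\omega_1$ all of whose proper initial segments are old. Then $(p,p)$ forces in $\mathbb P\times\mathbb P$ that the two evaluations of $\dot z$ are different. Since $\mathbb P\times\mathbb P$ is ccc, there is $\xi<\omega_1$ such that $(p,p)$ forces them to differ below $\xi$. If $p'\geq p$ decides $\dot z\restriction\xi$, then $(p',p')$ forces the opposite. $\square$

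**Conclusion 17:** There is a Knaster extension of $V[K]$ in which $2^{\aleph_0}=\kappa$, $2^{\aleph_1}=\lambda$ and $H(\omega_2)$ has a lightface wellorder.

**Proof:** In $V[K]$ we still have $\kappa^{\aleph_0}=\kappa$. We force over $V[K]$ with a $(\kappa,\aleph_2)$-coding iteration, with generic $G$. Write $M$ for the final model.

*The sets to be coded.* In $V$, fix a bijection $\pi:\kappa\to N\times2$ and a partition $(J_\zeta:1\leq\zeta<\omega_2)$ of $\kappa$ into sets of size $\kappa$. Once $\mathbb P_\zeta$ is defined, enumerate its countable subsets in $V[K]$ as $(W_\alpha:\alpha\in J_\zeta)$. Let
$$T=\{\alpha<\kappa:W_\alpha\cap G\neq\emptyset\},$$
so $T\cap J_\zeta\in M_\zeta$. Let $c=(c_\alpha:\alpha<\kappa)\in M_1$ be a sequence of distinct reals, and define
$$E_0=\{c\circ s:g(s)=1\},\qquad E_1=\{c_\alpha:\pi(\alpha)\in g\},\qquad E_2=\{c_\alpha:\alpha\in T\}.$$

The members of $E_0$ are hereditarily countable. Into $B_1$ we put $E_1$ and a real coding each member of $E_0$. Into $B_\zeta$, for $\zeta\geq1$, we put $\{c_\alpha:\alpha\in T\cap J_\zeta\}$. By Claim 11, $E_0$, $E_1$ and $E_2$ are lightface in $M$.

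*Recovering the ground model wellorder.* Let $u\in M$ be a sequence of length $\omega_1$. By Claim 16, $u\restriction\eta\in E_0$ for all large $\eta$ iff $u=c\circ y$ for some $y\in Y$. Therefore the wellorder
$$\{(c\circ\sigma,c\circ\sigma'):\sigma\trianglelefteq\sigma'\}$$
is lightface in $M$. Its field is $\{c\circ\sigma:\sigma\in S\}$.

*Evaluating names.* Using Gödel pairing, regard each $\sigma\in S$ as a function on $\omega_1\times\omega_1\times\omega_1$. Let
$$Z_\sigma=\{\xi<\omega_1:\exists\eta\,[\,\sigma(\xi,\eta,0)\in T\ \wedge\ \forall\rho>0\ \ \pi(\sigma(\xi,\eta,\rho))\in g\,]\}.$$
The map $c\circ\sigma\mapsto Z_\sigma$ is definable from $E_1$ and $E_2$, so it is lightface. We claim that every $Z\subseteq\omega_1$ in $M$ has the form $Z_\sigma$.

Take a nice $\mathbb P$-name for $Z$ in $V[K]$. Each of its antichains is countable, so it is contained in some $\mathbb P_\zeta$ and is one of the sets $W_\alpha$. Hence there is $\tau:\omega_1\to\kappa$ in $V[K]$ such that $Z=\{\xi:\tau(\xi)\in T\}$.

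Let $\dot\tau\in V$ be a $\mathbb K$-name for $\tau$ that is forced to be a function from $\omega_1$ to $\kappa$. By the $\aleph_2$-cc, for each $\xi$ there is a maximal antichain $\{q_{\xi,\eta}:\eta<\omega_1\}$, listed with repetitions allowed, of nonempty conditions deciding $\dot\tau(\xi)$. Each condition has size at most $\aleph_1$. So there is $\sigma\in S$ such that for all $\xi,\eta$:

- $q_{\xi,\eta}\Vdash\dot\tau(\xi)=\sigma(\xi,\eta,0)$.
- $q_{\xi,\eta}=\{\pi(\sigma(\xi,\eta,\rho)):0<\rho<\omega_1\}$.

By 15(a), the second conjunct in the definition of $Z_\sigma$ says that $q_{\xi,\eta}\in K$. Thus $\xi\in Z_\sigma$ iff $\tau(\xi)\in T$, which proves the claim.

*The wellorder.* Order the subsets of $\omega_1$ by comparing the $\trianglelefteq$-least $\sigma$ that give them. This is a lightface wellorder of $\mathcal P(\omega_1)$. Every member of $H(\omega_2)$ is obtained by collapsing a wellfounded relation on $\omega_1$. Comparing the least such relations gives a lightface wellorder of $H(\omega_2)$.

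Finally, $2^{\aleph_0}=\kappa$ by 7(a), and no cardinals are collapsed. The map $\sigma\mapsto Z_\sigma$ shows that $2^{\aleph_1}\leq|S|=\lambda$. Conversely, in $M$ we have $2^{\aleph_1}=\kappa^{\aleph_1}\geq|S|$. $\square$

**Corollary 18:** Assume $GCH$. Let $\aleph_1<\kappa\leq\lambda$ be cardinals with $cf(\kappa)>\omega$ and $cf(\lambda)>\omega_1$. Then a cofinality-preserving forcing of size $\lambda$ gives $2^{\aleph_0}=\kappa$, $2^{\aleph_1}=\lambda$ and a lightface wellorder of $H(\omega_2)$.

**Proof:** Add $\lambda$ Cohen subsets of $\omega_1$ with countable conditions. In the extension $CH$ holds, $\kappa^{\aleph_0}=\kappa$ and $\kappa^{\aleph_1}=\lambda$. Now apply Conclusion 17. Each of the three forcings preserves cofinalities and has size at most $\lambda$, and $\lambda^{\aleph_1}=\lambda$. $\square$

## 7. An application to $H(\nu^+)$

The same iteration gives definable wellorders of larger structures. In contrast to [AHL], we need no assumption on $\nu$, which may be singular. The price is that the continuum becomes $2^\nu$.

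**Theorem 19:** For every uncountable cardinal $\nu$, a Knaster forcing of size $2^\nu$ adds a wellorder of $H(\nu^+)$ that is definable over $(H(\nu^+),\in)$ without parameters.

**Proof:** Let $\kappa=2^\nu$ and $\mu=\nu^+$, so $\kappa^{<\mu}=\kappa$. Use a $(\kappa,\mu)$-coding iteration that codes a wellorder $<_*$ of the reals as in 12(b).

In the extension, $\nu$ and $H(\omega_2)$ are definable over $H(\nu^+)$ without parameters. Hence so are $<_*$ and the sequence $(x_\xi:\xi<\nu)$ of the first $\nu$ reals. The sets $a_{x_\xi}$ are almost disjoint. By 7(d), every member of $H(\nu^+)$ is coded by a real relative to these sets, as in the proof of 12(c). Order $H(\nu^+)$ by comparing $<_*$-least codes. $\square$

## 8. Open Questions

In our models $\Phi(x)$ holds for some $x$, so Martin's axiom fails for the $\sigma$-linked forcing $\mathbb Q_{a_x}$. A different coding would be needed for the following:

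**Problem 1:** Is a $\Delta_2$ wellorder of $H(\omega_2)$ compatible with $MA+2^{\aleph_0}>\aleph_2$ and all large cardinals?

The definition in Conclusion 17 searches for a least name, and this costs an additional quantifier.

**Problem 2:** In the presence of large cardinals, can $H(\omega_2)$ have a $\Delta_2$ wellorder when $\aleph_1<2^{\aleph_0}<2^{\aleph_1}$?

## 9. References

[AS1] Uri Abraham and Saharon Shelah. A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$. Annals of Pure and Applied Logic 59, 1993.

[AS2] Uri Abraham and Saharon Shelah. Martin's axiom and $\Delta^2_1$ well-ordering of the reals. Archive for Mathematical Logic 35, 1996.

[AS3] Uri Abraham and Saharon Shelah. Coding with ladders a well ordering of the reals. Journal of Symbolic Logic 67, 2002.

[As] David Asperó. Coding by club-sequences. Annals of Pure and Applied Logic 142, 2006.

[AF] David Asperó and Sy-David Friedman. Definable well-orders of $H(\omega_2)$ and GCH. Journal of Symbolic Logic 77, 2012.

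[AHL] David Asperó, Peter Holy and Philipp Lücke. Forcing lightface definable well-orders without the GCH. Annals of Pure and Applied Logic 166, 2015.

[Be] Murray Bell. On the combinatorial principle $P(\mathfrak c)$. Fundamenta Mathematicae 114, 1981.

[BM] Jörg Brendle and Diego A. Mejía. Rothberger gaps in fragmented ideals. Fundamenta Mathematicae 227, 2014.

[GS] Martin Goldstern and Saharon Shelah. Many simple cardinal invariants. Archive for Mathematical Logic 32, 1993.

[Ha] Leo Harrington. Long projective wellorderings. Annals of Mathematical Logic 12, 1977.

[Ho] Stefan Hoffelner. A universe with large continuum, global $\Sigma$-uniformization and a projective well-order of its reals. arXiv:2506.12393.

[HS] Haim Horowitz and Saharon Shelah. Saccharinity with ccc. Preprint, 2016, revised 2025.

[JeS] Ronald Jensen and Robert Solovay. Some applications of almost disjoint sets. In Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.

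[JuS] Haim Judah and Saharon Shelah. The Kunen–Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing). Journal of Symbolic Logic 55, 1990.

[La] Paul Larson. Martin's Maximum and definability in $H(\aleph_2)$. Annals of Pure and Applied Logic 156, 2008.

[Lü] Philipp Lücke. $\Sigma^1_1$-definability at uncountable regular cardinals. Journal of Symbolic Logic 77, 2012.

[LSS] Philipp Lücke, Ralf Schindler and Philipp Schlicht. $\Sigma_1(\kappa)$-definable subsets of $H(\kappa^+)$. Journal of Symbolic Logic 82, 2017.

[OK] Noboru Osuga and Shizuo Kamo. Many different covering numbers of Yorioka's ideals. Archive for Mathematical Logic 53, 2014.

[SW] Saharon Shelah and W. Hugh Woodin. Large cardinals imply that every reasonably definable set of reals is Lebesgue measurable. Israel Journal of Mathematics 70, 1990.
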